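\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\def\S{{\Sigma}}

\begin{document}

\title{Solvable Representations and Fibered Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent We show that four properties of a knot are equivalent. (1) The twisted Alexander polynomial is monic for every representation with finite nilpotent-by-cyclic image; (2) it is monic for every representation with finite solvable image; (3) all solvable quotients of the commutator subgroup are finitely generated; (4) there is a degree-one map onto the exterior of a fibered knot whose kernel on fundamental groups is perfect. Corresponding fibering theorems hold for compact oriented $3$-manifolds with empty or toroidal boundary and for groups of deficiency one. \end{abstract}

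\noindent {\it Keywords:} Fibered knot, twisted Alexander polynomial, representation shift, degree-one map\footnote{Mathematics Subject Classification: Primary 57K10; secondary 57K14, 20F14, 37B40.}

\section{Introduction}

Stallings' theorem \cite{st1} turns an algebraic finiteness condition into a geometric structure: a knot is fibered if its commutator subgroup is finitely generated. Silver and Williams \cite{sw} conjectured that fibering can be read from finite-image representations, by means of either representation shifts or twisted Alexander polynomials. Friedl and Vidussi proved both forms of the conjecture \cite{fv1}, \cite{fv2}.

Those theorems allow all finite groups as targets. Solvable targets, which are the ones obtained by repeatedly taking homology covers, cannot always suffice. They see nothing of a perfect subgroup. So if a knot exterior maps onto a fibered one with perfect kernel, then solvable representations cannot tell the two groups apart. The simplest example is a knot of Alexander polynomial $1$, mapped onto the unknot.

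We prove that this is the only way in which they fail. {\sl Either some finite nilpotent-by-cyclic representation of a knot group has a nonmonic twisted polynomial, or the knot exterior has a degree-one map with perfect kernel onto the exterior of a fibered knot in ${\mathbb S}^3$.} In particular, if any solvable representation gives a nonmonic polynomial, then a nilpotent-by-cyclic one does. The result is also a solvable form of Stallings' theorem, since it produces a fibration from finite generation of the solvable quotients of the commutator subgroup. We assume no residual property of the group and nothing about the degrees of the polynomials. The same dichotomy holds for links and closed $3$-manifolds. Its version for groups of deficiency one contains Kochloukova's solution \cite{ko} of the conjecture of Rapaport Strasser, that a finitely generated commutator subgroup of a knot-like group is free.

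The closest earlier results are \cite{fv1} and Sikorav's paper \cite{sik}. Friedl and Vidussi use prosolvable completions, but after passing to a finite cover, in general not solvable, with good residual properties. Sikorav shows that twisted polynomials detect the vanishing of Novikov homology for groups that are virtually residually torsion-free nilpotent. We follow his plan of passing from finite quotients to nilpotent ones and then to a limit. However, the nilpotent quotients of a knot group are cyclic. We must use those of the commutator subgroup, on which the meridian acts by an arbitrary automorphism. The main new step is a bound on the pole of the inverse Fox matrix that is uniform over all of these quotients.

Section 2 fixes notation for twisted homology and representation shifts. The pole bound is proved in Section 3, and the fibering theorems in Section 4. Examples in Section 5 show that nilpotent groups cannot be replaced by $p$-groups or by groups of bounded class.

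\section{Twisted homology, rep shifts and nilpotent quotients}

Let $G$ be a finitely generated group and $\phi: G\to \Z$ an epimorphism with kernel $K$. Choose $t\in G$ with $\phi(t)=1$. For a knot $k$ with group $\pi$, we take $G=\pi$ and $K=\pi'$.

Given a homomorphism $\gamma$ from $G$ to a finite group $\S$, the {\it twisted Alexander polynomial} $\D_\gamma$ is the order of the $\Z[t^{\pm1}]$-module $H_1(G; \Z[\S]\otimes \Z[t^{\pm1}])$. For a knot we write $\D_{k,\gamma}$. A nonzero Laurent polynomial is {\it monic} if its highest and lowest coefficients are both $\pm1$. The {\it representation shift} $\Phi_\S$ of a knot is the set ${\rm Hom}(\pi',\S)$, with the action induced by conjugation by a meridian \cite{sw}.

\begin{prop}\label{monic} A finitely generated $\Z[t^{\pm1}]$-module is finitely generated over $\Z$ iff its order is monic. Consequently, $\D_\gamma$ is monic iff $H_1(K\cap \ker\gamma)$ is finitely generated. \end{prop}

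\begin{proof} The module has a finite filtration with factors $\Z[t^{\pm1}]/{\mathfrak p}$, where ${\mathfrak p}$ is prime, and orders multiply. If ${\mathfrak p}$ is maximal, then the factor is finite and has order $1$. Otherwise ${\mathfrak p}$ is principal, and the factor is finitely generated over $\Z$ iff the generator is monic. By Shapiro's Lemma, the twisted homology group is a finite direct sum of copies of $H_1(K\cap\ker\gamma)$. \end{proof}

Every subgroup $U$ that is normal in $G$ and of finite index in $K$ has the form $K\cap\ker\gamma$. Indeed, some positive power of $t$ is central in $G/U$, and we can divide by it.

\begin{definition} A subgroup $U\le K$ is {\it admissible} if it is normal in $G$ and $K/U$ is finite and nilpotent. The pair $(G,\phi)$ is {\it nilpotently monic} if $H_1U$ is finitely generated for every admissible $U$. Equivalently, $\D_\gamma$ is monic whenever $\gamma(K)$ is nilpotent. \end{definition}

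Let $K=K_1\supset K_2\supset\cdots$ be the rational lower central series, so that $K/K_j$ is the largest torsion-free nilpotent quotient of class less than $j$. We set
$$K_\omega=\bigcap_j K_j,\qquad A_j=K/K_j,\qquad A=K/K_\omega,\qquad \Gamma=G/K_\omega=A\rtimes\langle t\rangle.$$
If $H_1K$ is finitely generated, then so is every $A_j$.

We use some standard facts about group rings \cite{pa}, with $I$ denoting the rational augmentation ideal. If $g\in K_j$, then $g-1\in I^j$. For a residually torsion-free nilpotent group, $\bigcap_j I^j=0$. The integral group ring of a finitely generated torsion-free nilpotent group is a Noetherian domain, and so it has a division ring of fractions.

Suppose now that $G$ is the fundamental group of a finite $2$-complex $Y$ of Euler characteristic zero. After collapsing a tree and applying Nielsen moves, we can assume that $Y$ is the complex of a presentation
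$$\langle t,x_1,\ldots,x_m\mid r_1,\ldots,r_m\rangle,\qquad \phi(x_i)=0.$$
Its {\it Fox matrix} is the square matrix $J=(\partial r_i/\partial x_j)$, acting on row vectors. Let $U\le K$ be normal in $G$, let $Y_U$ be the corresponding cover, and let $\M_U$ be the cokernel of $J$ on $\Z[G/U]^m$. The preimage in $Y_U$ of the $t$-circle is a union of lines indexed by $K/U$. The chain complex relative to these lines has $J$ as its only differential. Hence $H_2Y_U$ is the kernel of $J$, and we have an exact sequence of left $\Z[K/U]$-modules
\begin{equation}\label{crowell} 0\to H_1U\to \M_U\to \Z[K/U]\to\Z\to 0.\end{equation}
Lifting paths defines a map $\delta:K\to\M_U$ with $\delta(gh)=\delta(g)+g\,\delta(h)$. For $g\in U$, it gives the class of $g$ in $H_1U$.

\section{Finite covers and Novikov inverses}

This section is devoted to the proof of the following statement, in which $J$ need not be a Fox matrix.

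\begin{prop}\label{key} Assume that $H_1K$ is finitely generated. Let $J$ be an $m\times m$ matrix over $\Z[G]$ whose cokernel on $\Z[G/U]^m$ is a finitely generated abelian group for every admissible $U$. Then $J$ is injective on $\Z[\Gamma]^m$, and its cokernel is a finitely generated projective $\Z[A]$-module. \end{prop}

Multiplying by a power of $t$, we assume that $J$ involves no negative powers of $t$. Let $f$ denote conjugation by $t$. Consider a ring $R$ with a homomorphism $\Z[K]\to R$ and an automorphism compatible with $f$. We form the skew rings $R[t]\subset R[[t]]\subset R((t))$, in which $ta=f(a)t$, and we define
$$C_n(R)=R[t]^m\big/\big(R[t]^mJ+t^nR[t]^m\big).$$
This left $R$-module is presented by an $mn\times mn$ matrix $T_n$ over $\Z[K]$ that does not depend on $R$. Thus $C_n$ commutes with extension of scalars. The surjection $C_{n+1}(R)\to C_n(R)$ is injective iff
\begin{equation}\tag{$*_n$} PJ\equiv t^n \pmod {t^{n+1}}\quad\text{for some matrix $P$ over $R[t]$.}\end{equation}
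Clearly $(*_n)$ implies $(*_{n+1})$. When it holds, we denote the stable module by $C_\infty(R)$. Condition $(*_n)$ says that $J$ has a left inverse over $R((t))$ with a pole of order at most $n$.

\begin{lemma}\label{finite} There is an integer $c\ge0$ with the following property. If $\S=K/U$ with $U$ admissible, then $(*_n)$ holds over $\Z[\S]$ for some $n$, the group $C_\infty(\Z[\S])$ is torsion-free, and $C_\infty(\Q[\S])\cong\Q[\S]^c$. \end{lemma}

\begin{proof} Choose a positive power $s$ of $t$ that is central in $G/U$. Then $\Z[\S][t]^m$ is free of finite rank over $\Z[s]$. By Proposition \ref{monic}, the determinant of $J$ on this module is monic, so it is a unit of $\Z((s))$. Hence $J$ is invertible over $\Z[\S]((t))$. It follows that $(*_n)$ holds for some $n$, and that there is an exact sequence
$$0\to \Z[\S][[t]]^m\xrightarrow{\ J\ }\Z[\S][[t]]^m\to C_\infty(\Z[\S])\to0.$$
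As a $\Z[\S]$-module, $\Z[\S][[t]]$ is flat and is a direct summand of $\Z[\S]((t))$. So $J$ remains injective after tensoring with any right $\Z[\S]$-module, and $C_\infty(\Z[\S])$ is flat. Being finitely generated, it is projective. By a theorem of Swan \cite{swan}, finitely generated projective $\Z[\S]$-modules become free over $\Q[\S]$. Taking coinvariants shows that the rank is that of $C_\infty(\Z)$, which we call $c$. \end{proof}

We will show that $n=c$ works for every $\S$. This requires two comparisons between the finite quotients of a nilpotent group and its division ring. The first is well known.

\begin{lemma}\label{rank} Let $N$ be a finitely generated torsion-free nilpotent group, $D$ the division ring of fractions of $\Z[N]$, and $\S$ a finite quotient of $N$. For any finitely presented $\Z[N]$-module $C$,
$$|\S|\cdot\dim_D (D\otimes_N C)\le \dim_\Q(\Q[\S]\otimes_N C).$$ \end{lemma}

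\begin{proof} Restriction to the kernel of $N\to\S$ multiplies the dimension over the division ring by $|\S|$. So we can assume that $\S$ is trivial. Let $T$ be a square submatrix of a presentation matrix whose augmentation $T_0$ is invertible over $\Q$. If $xT=0$ for a vector $x$ over $\Q[N]$, then $x=x(T_0-T)T_0^{-1}$. The entries of $x$ therefore lie in $\bigcap_j I^j=0$. Hence $T$ is invertible over $D$. \end{proof}

The second comparison finds a finite-image representation on which a given element is invertible together with all of its translates under $f$. The device is to make $f$ act as a Galois automorphism. It is similar in spirit to the use of Frobenius maps by Borisov and Sapir \cite{bs}.

\begin{lemma}\label{avoid} Let $f$ be an automorphism of a finitely generated torsion-free nilpotent group $N$, and let $0\ne a\in\Q[N]$. There is a proper $f$-invariant ideal of $\Q[N]$ such that, in the quotient algebra $E$, the image of $N$ is finite and $a$ is a unit. \end{lemma}

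\begin{proof} Assume first that $N=L$ is free abelian, written additively. For a large integer $q$, the subgroup $(f-q)L$ has finite index. Since $\|(f-q)v\|\ge(q-\|f\|)\|v\|$, the support of $a$ injects into $L/(f-q)L$ when $q$ is large. Hence some complex character $\chi$ of this finite group has $\chi(a)\ne0$. Now $\chi\circ f=\chi^q$. As $f$ is an automorphism, $\chi^q$ has the same order as $\chi$, and so the two are Galois conjugate. Thus the kernel of $\chi:\Q[L]\to{\mathbb C}$ is $f$-invariant, and we take $E$ to be the field $\Q(\chi)$.

In general, let $N=N_1\supset\cdots\supset N_l=1$ be the rational lower central series. Orderings of the factors give a two-sided ordering of $N$ in which each $N_i$ is convex. Multiplying $a$ by a group element, we assume that the least element of its support is $1$. Let $a_i$ be the part of $a$ supported in $N_i$. By descending induction we construct a nonzero quotient $E_i$ of $\Q[N_i]$ in which $N_i$ has finite image and $a_i$ is a unit. Its defining ideal will be invariant under $f$ and under conjugation by $N$. We begin with $E_l=\Q$ and end with $E=E_1$.

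Given $E_{i+1}$, let $R$ be the quotient of $\Q[N_i]$ by the ideal generated by the defining ideal of $E_{i+1}$. It is a crossed product of $E_{i+1}$ with the ordered group $N_i/N_{i+1}$. The lowest term of $a_i$ in $R$ is the unit $a_{i+1}$, so $a_i$ is not a zero divisor.

Let bars denote images modulo the kernel of $N_{i+1}\to E_{i+1}^\times$. The group $\bar N_{i+1}$ is finite and contains $[\bar N,\bar N_i]$. Hence each generator of $\bar N$ centralizes a subgroup of finite index in $\bar N_i$, and the center of $\bar N$ meets $\bar N_i$ in a subgroup of finite index. A suitable power $L$ of this intersection is free abelian, $f$-invariant and of finite index in $\bar N_i$. It meets $\bar N_{i+1}$ trivially, so $R$ is free of finite rank over its central subring $\Q[L]$. Multiplication by $a_i$ has a nonzero determinant in $\Q[L]$. Apply the abelian case to this determinant to obtain $\chi$. Then $E_i=R\otimes_{\Q[L]}\Q(\chi)$ has the required properties. \end{proof}

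\begin{lemma}\label{pole} For every $j$, the matrix $J$ is invertible over $\Z[A_j]((t))$, and its inverse has a pole of order at most $c$. \end{lemma}

\begin{proof} Write $N=A_j$, and let $D$ be its division ring of fractions. The numbers $d_n=\dim_D C_n(D)$ start at $d_0=0$, increase strictly until they repeat, and are constant afterward. By Lemma \ref{rank} with $\S$ trivial, they are at most $c$. Thus $(*_c)$ holds over $D$.

We claim that $d_c=c$. Clearing denominators, we find nonzero $a,a'\in\Z[N]$, a matrix $P$ over $\Z[N][t]$, and matrices $W,W'$ over $\Z[N]$ such that
$$PJ\equiv at^c\pmod{t^{c+1}},\qquad WT_cW'=a'\cdot{\rm Id}_{mc-d_c}.$$
Apply Lemma \ref{avoid} to $aa'$. Both $a$ and $a'$ are units in the finite-dimensional algebra $E$. The first relation shows that $(*_c)$ holds over $E$. The second then gives
$$\dim_\Q C_\infty(E)=\dim_\Q C_c(E)\le d_c\dim_\Q E.$$
But $E$ is a quotient of $\Q[K/U]$ for an admissible $U$, so $C_\infty(E)\cong E^c$ by Lemma \ref{finite}. This proves the claim.

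Now let $\S$ be the quotient of $N$ by any characteristic subgroup of finite index. By the claim and Lemma \ref{rank}, the group $C_c(\Z[\S])$ has rank at least $c|\S|$. It is a quotient of $C_\infty(\Z[\S])$, which is torsion-free of rank $c|\S|$. So the two coincide, and $(*_c)$ holds over $\Z[\S]$.

Consequently, for each standard basis vector $e_i$, the element $t^ce_i$ of $C_{c+1}(\Z[N])$ vanishes in every finite quotient module. P.~Hall \cite{hall} proved that finitely generated $\Z[N]$-modules are residually finite. Hence these elements are zero, and $(*_c)$ holds over $\Z[N]$. The resulting left inverse of $J$ is two-sided, since $D((t))$ is a division ring. \end{proof}

To pass from the groups $A_j$ to $A$, we use specializations of Malcev--Neumann series. These are due to Eizenbud and Lichtman \cite{el}, and they serve a similar purpose in \cite{sik}.

\begin{lemma}\label{limit} Consider a finite linear system $yT=b$ over $\Z[A]$, and fix a coordinate $y_1$. Suppose that, for every $j$, the system has a solution over $\Z[A_j]$, and that all solutions over division rings containing $\Z[A_j]$ have the same value $x_j\in\Z[A_j]$ of $y_1$. Then some $x\in\Z[A]$ maps to $x_j$ for all large $j$. \end{lemma}

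\begin{proof} Give $A$ a two-sided ordering in which the kernels $B_j$ of the maps $A\to A_j$ are convex. Let $\Q((A))$ be the division ring of series with well-ordered support. Let $S_j$ be the set of series whose support meets each coset of $B_j$ in a finite set. Then $S_j\subset S_{j+1}$.

We recall Neumann's lemma \cite{pa}. Given two well-ordered subsets of an ordered group, each element is a product of one member of each in only finitely many ways. Given a well-ordered set of elements greater than $1$, each element is a finite product of its members in only finitely many ways. The first statement, applied in $A_j$, shows that $S_j$ is a ring and that summation over cosets is a homomorphism $p_j:S_j\to\Q((A_j))$.

The union $S=\bigcup_j S_j$ is a division ring. Indeed, write a nonzero element as $\lambda g(1-u)$, where $\lambda\in\Q$, $g\in A$, and the support of $u$ consists of elements greater than $1$. For large $j$, we have $u\in S_j$ and the support of $u$ misses $B_j$. The second statement of Neumann's lemma then gives $\sum_n u^n\in S_j$.

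The system has a solution over $S$. Otherwise there would be a column $v$ over $S$ with $Tv=0$ and $bv=1$, and applying $p_j$ would contradict solvability over $\Z[A_j]$. Let $x$ be the chosen coordinate of a solution. Then $p_j(x)=x_j$ for large $j$. For each $g\in A$, the coefficient of $g$ in $x$ is therefore the eventual value of the coefficient of $gB_j$ in $x_j$. This is an integer, and it does not depend on the ordering. Repeating the argument with the opposite ordering, we see that the support of $x$ is well ordered in both directions. Hence it is finite. \end{proof}

\begin{proof}[Proof of Proposition \ref{key}] Regard $PJ\equiv t^c\pmod{t^{2c+1}}$ as a linear system over $\Z[A]$ for the coefficients of $P$. By Lemma \ref{pole}, it has a solution over $\Z[A_j]$, the truncation of $t^cJ^{-1}$. Right multiplication by the power series $J^{-1}t^c$ is a linear operation defined over $\Z[A_j]$. It shows that every solution, even after extension of scalars, agrees with $t^cJ^{-1}$ in degrees at most $c$.

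Lemma \ref{limit} lifts these coefficients to $\Z[A]$. After multiplying by $t^{-c}$, we obtain a matrix $P_+$ over $\Z[\Gamma]$ that agrees with $J^{-1}$ in nonpositive degrees over $\Z[A_j]$, for all large $j$. The matrices $P_+J-1$ and $JP_+-1$ involve only positive powers of $t$, since this is true of their images for all large $j$. Thus $J$ has an inverse $J_+^{-1}$ over $\Z[A]((t))$. The hypothesis is unchanged when $t$ is replaced by $t^{-1}$. So there is a corresponding matrix $P_-$, and an inverse $J_-^{-1}$ over $\Z[A]((t^{-1}))$.

The remaining argument is standard (cf.\ \cite{ra}). Certainly $J$ is injective. The rows of $P_\pm J$ give relations in the cokernel. For some fixed $n$, they express each $t^le_i$ by generators of degrees $l+1,\ldots,l+n$, and also by generators of degrees $l-n,\ldots,l-1$. So the $t^le_i$ with $|l|\le n$ generate the cokernel over $\Z[A]$. Finally, let subscripts denote the part of a series in the indicated degrees. The formula
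$$y\mapsto (yJ_+^{-1})_{<0}+(yJ_-^{-1})_{\ge0}$$
defines a $\Z[A]$-linear endomorphism of $\Z[\Gamma]^m$ that sends $xJ$ to $x$. Hence the cokernel is a direct summand of a free $\Z[A]$-module. \end{proof}

\section{Perfect kernels and fibrations}

We begin with groups.

\begin{theorem}\label{group} Let $G$ have a finite presentation of deficiency one, and let $\phi:G\to\Z$ be an epimorphism. Then $(G,\phi)$ is nilpotently monic iff $K_\omega$ is perfect and $K/K_\omega$ is a finitely generated free group. In this case the cover of the presentation complex corresponding to $K_\omega$ is acyclic. \end{theorem}

\begin{proof} If $K$ has a perfect normal subgroup with finitely generated quotient, then all solvable quotients of $K$ are finitely generated. This applies to $K/U'$ whenever $K/U$ is finite and solvable. Its finite-index subgroup $H_1U$ is then finitely generated as well.

Conversely, assume that $(G,\phi)$ is nilpotently monic. By (\ref{crowell}), the Fox matrix satisfies the hypothesis of Proposition \ref{key}. So $\M=\M_{K_\omega}$ is a finitely generated projective $\Z[A]$-module. It maps onto the augmentation ideal of $\Z[A]$, and hence $A$ is finitely generated.

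The rule $g-1\mapsto\delta(g)$ defines a $K$-equivariant map from the augmentation ideal of $\Q[K]$ to $\Q\otimes\M$. For $g\in K_\omega$, the element $g-1$ lies in every power of that ideal. Therefore
\begin{equation}\label{deep}\delta(g)\in I^j(\Q\otimes\M)\quad\text{for all } j.\end{equation}
Since $\M$ is projective and $\bigcap_j I^j=0$ in $\Q[A]$, we get $\delta(g)=0$. By (\ref{crowell}), $H_1K_\omega=0$, and the augmentation ideal of $\Z[A]$ is isomorphic to $\M$. So $A$ has cohomological dimension at most $1$, and it is free by \cite{st2}. The second homology of the cover vanishes because $J$ is injective. \end{proof}

For $3$-manifolds we use the theorems of Eckmann and M\"uller \cite{em} on Poincar\'e duality groups and pairs of dimension $2$ (see \cite{be} for the formulation in terms of dualizing modules).

\begin{itemize}
\item[(E1)] A Poincar\'e duality group of dimension $2$ with positive first Betti number is the group of a closed surface.
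\item[(E2)] Let $A$ be a nontrivial finitely generated free group. Let $\Omega$ be an $A$-set with finitely many orbits such that $H^1(A;\Z[A])\cong\ker(\Z[\Omega]\to\Z)$. Then $A$ is the group of a compact surface, and $\Omega$ is isomorphic to the set of boundary components of its universal cover.
\end{itemize}

\begin{theorem}\label{manifold} Let $X$ be a compact connected oriented $3$-manifold with empty or toroidal boundary, and let $\phi:G=\pi_1X\to\Z$ be an epimorphism. Then $(G,\phi)$ is nilpotently monic iff there is a surface bundle $X_0$ over the circle and a degree-one map $X\to X_0$ with the following properties: it is a homeomorphism on the boundary, it pulls the class of the fibration back to $\phi$, and its kernel on fundamental groups is perfect. \end{theorem}

\begin{proof} A degree-one map is surjective on fundamental groups. So the first paragraph of the previous proof shows that such a map makes $(G,\phi)$ nilpotently monic.

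Assume conversely that $(G,\phi)$ is nilpotently monic. Let $\tilde X$ be the cover of $X$ with deck group $\Gamma$. In each case below, its chain complex $C$ will be equivalent over $\Z[A]$ to a finite complex $\PP$ of finitely generated projective modules. This implies that
\begin{equation}\label{wang} H_{2-i}(\tilde X,\partial\tilde X)\cong H^{i+1}_c(\tilde X)\cong H^i(\PP;\Z[A])\end{equation}
as $A$-modules. The first isomorphism is Poincar\'e duality. For the second, apply ${\rm Hom}_\Gamma(-,\Z[\Gamma])$ to the mapping torus sequence
$$0\to\Z[\Gamma]\otimes_AC\to\Z[\Gamma]\otimes_AC\to C\to0.$$
Each of the first two terms yields cohomology $\bigoplus_nH^*(\PP;\Z[A])\,t^n$. The map between them is the identity minus an isomorphism that shifts the summands by one step. It is injective, and its cokernel is one summand.

\medskip\noindent{\it Case 1: $\partial X$ is nonempty.} Then $X$ collapses to a $2$-complex of Euler characteristic zero. By Theorem \ref{group}, $A$ is finitely generated and free, and $\tilde X$ is acyclic. We take $\PP$ to be a finite free resolution of $\Z$. With $\Omega=\pi_0(\partial\tilde X)$, formula (\ref{wang}) gives
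$$H^1(A;\Z[A])\cong\ker(\Z[\Omega]\to\Z).$$
The left side is finitely generated, so $\Omega$ has finitely many $A$-orbits.

If $A$ is trivial, then $\Omega$ is a point. So $\partial X$ is one torus on which $\phi$ is onto, and we let $X_0$ be a solid torus. Otherwise (E2) provides a surface with group $A$. By the Dehn--Nielsen--Baer theorem, the actions of $t$ on $A$ and $\Omega$ are induced by a homeomorphism of this surface. Let $X_0$ be its mapping torus. Then $\pi_1X_0=\Gamma$, and the boundary components of its universal cover form the $\Gamma$-set $\Omega$. So the boundary components of $X$ and $X_0$ correspond. The group of each boundary torus of $X$ maps onto the group of the corresponding torus or Klein bottle. Such a surjection must be an isomorphism.

In either event $X_0$ is aspherical, and $G\to\Gamma$ is induced by a map whose restriction to $\partial X$ is homotopic to a homeomorphism onto $\partial X_0$. By homotopy extension we can assume that it is such a homeomorphism. Since $\tilde X$ is acyclic, the map is a homology equivalence of pairs. Thus it has degree one for a suitable orientation of $X_0$.

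\medskip\noindent{\it Case 2: $X$ is closed.} Remove an open neighborhood of a simple closed curve on which $\phi$ is $1$. Call the result $X^\circ$, and let $J$ be the image over $\Z[G]$ of the Fox matrix of a spine of $X^\circ$. In the cover corresponding to an admissible $U$, the curve lifts to finitely many lines. Removing them leaves first homology finitely generated. By (\ref{crowell}) for $X^\circ$, Proposition \ref{key} applies. So the cokernel $\M$ of $J$ on $\Z[\Gamma]^m$ is finitely generated projective over $\Z[A]$, and $A$ is finitely generated as before.

Let $\tilde X^\circ$ be the preimage of $X^\circ$ in $\tilde X$. Since $J$ is injective, collapsing the $t$-lines shows that the chain complex of $\tilde X^\circ$ is equivalent over $\Z[A]$ to $\M\to\Z[A]$. Up to $A$-equivariant homotopy, $\tilde X$ is obtained by adding one free orbit of meridian disks. So we can take
$$\PP:\quad \Z[A]\xrightarrow{\ 1\mapsto w\ }\M\longrightarrow\Z[A],$$
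where $w$ is the class of a meridian. By (\ref{wang}), $H^2(\PP;\Z[A])$ is the trivial module $\Z$. In other words, evaluation at $w$ maps $\M^*={\rm Hom}_A(\M,\Z[A])$ onto the augmentation ideal of $\Z[A]$.

We show next that $H^1(A;\Z[A])=0$. If not, then by \cite{st2} the torsion-free group $A$ is infinite cyclic or a nontrivial free product. By Milnor's duality theorem \cite{mi}, the infinite cyclic cover of $X$ has the rational cohomology ring of a closed orientable surface. Its cup product is a nondegenerate skew form $\beta$ on $H^1(K;\Q)=H^1(A;\Q)$. This excludes $A\cong\Z$. The kernel of the cup product $\Lambda^2H^1\to H^2$ depends only on the rational class-two quotient of the fundamental group \cite{su}. So cup products in $H^2(A;\Q)$ span a space of dimension at most $1$, and they are given by $\beta$. Suppose that $A$ is a free product of two nontrivial groups. Both factors are finitely generated and residually torsion-free nilpotent, so both have nonzero rational $H^1$. These two spaces are $\beta$-orthogonal, so $\beta$ is nondegenerate on each. Then each factor has a nonzero cup product, and these products are independent in $H^2(A;\Q)$. This is a contradiction.

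Now let $z\in H_1\tilde X^\circ\subset\M$. The map $\delta$ for $X^\circ$ descends to a map $K\to\M/\Z[A]w$. The argument for (\ref{deep}) gives
$$z\in\Q[A]w+I^j(\Q\otimes\M)\quad\text{for all }j.$$
So any $\lambda\in\M^*$ that kills $w$ also kills $z$. Evaluation at $z$ therefore factors through a homomorphism of right modules from the augmentation ideal to $\Z[A]$. Since $H^1(A;\Z[A])=0$, this homomorphism is left multiplication by some $b\in\Z[A]$. Then every $\lambda$ kills $z-bw$, and $z=bw$ by projectivity. We conclude that $H_1\tilde X=0$; that is, $K_\omega$ is perfect.

If $A$ is trivial, take a map $X\to{\mathbb S}^1$ inducing $\phi$, and the Pontryagin map $X\to{\mathbb S}^2$ of a framing of our curve. Together they give a degree-one map to ${\mathbb S}^1\times{\mathbb S}^2$. Otherwise $A$ is infinite. An element $b$ with $bw=0$ annihilates the augmentation ideal, and so $b=0$. Hence $\tilde X$ is acyclic and $\PP$ is a resolution of $\Z$. By (\ref{wang}), $A$ is a Poincar\'e duality group of dimension $2$. It has positive first Betti number, so it is a surface group by (E1). Thus $\Gamma$ is the group of an aspherical surface bundle $X_0$. The induced map $X\to X_0$ is a homology equivalence, and so it has degree one for a suitable orientation. \end{proof}

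We come to the result for knots.

\begin{theorem}\label{main} Let $k\subset{\mathbb S}^3$ be a knot with group $\pi$, and let $r$ be the degree of its Alexander polynomial. Then the conditions below are equivalent.
\begin{itemize}
\item[(1)] $\D_{k,\gamma}$ is monic for every finite-image representation $\gamma$ with $\gamma(\pi')$ nilpotent;
\item[(2)] $\D_{k,\gamma}$ is monic for every representation $\gamma$ with finite solvable image;
\item[(3)] every solvable quotient of $\pi'$ is finitely generated;
\item[(4)] there is a fibered knot $k_0\subset{\mathbb S}^3$ and a degree-one map from the exterior of $k$ to that of $k_0$, restricting to a homeomorphism of boundaries, whose kernel on fundamental groups is perfect;
\item[(5)] the shift $\Phi_\S$ has exactly $|\S|^r$ points for every finite solvable group $\S$.
\end{itemize}\end{theorem}

\begin{proof} Assume (1), and let $X_0$ be the bundle given by Theorem \ref{manifold}. Its group is normally generated by the image of a meridian of $k$. Filling $X_0$ along that curve gives a closed simply connected manifold, which is ${\mathbb S}^3$ by Perelman's theorem \cite{mt}. The core of the filling is the knot $k_0$. So $(1)\implies(4)$.

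Assume (4). Every homomorphism from $\pi'$ to a solvable group factors through the commutator subgroup of the group of $k_0$. That subgroup is free. It has the same abelianization as $\pi'$, so its rank is $r$. This gives (3) and (5).

We saw that $(3)\implies(2)$ in the proof of Theorem \ref{group}, and $(2)\implies(1)$ is clear.

It remains to prove $(5)\implies(2)$. Let $F$ be free of rank $r$. By induction on $|\S|$, the groups $\pi'$ and $F$ have the same number of epimorphisms onto each finite solvable group $\S$. A finitely generated profinite group is determined among all profinite groups by its finite quotients \cite[Section 3.2]{rz}. So $\pi'$ and $F$ have isomorphic prosolvable completions. Let $\gamma$ have finite solvable image, and let $U=\pi'\cap\ker\gamma$ have index $d$ in $\pi'$. By Schreier's formula, $H_1(U;\Z/p)$ has dimension $1+d(r-1)$ for every prime $p$. By (\ref{crowell}), $\M_U/p\M_U$ has dimension $dr$.

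Let $s$ be a positive power of $t$ that is central in $\pi/U$. Then $\M_U$ has a square presentation matrix over $\Z[s^{\pm1}]$. Its determinant is nonzero modulo every prime, and the difference between its extreme exponents is always $dr$. Hence the determinant is monic. By Proposition \ref{monic}, $\M_U$ and its subgroup $H_1U$ are finitely generated, and $\D_{k,\gamma}$ is monic. \end{proof}

\begin{remark} The kernel in (4) is the largest perfect subgroup of $\pi$. So the group of $k_0$ is a canonical quotient of $\pi$. When $r=0$, the knot $k_0$ is trivial. \end{remark}

\begin{cor} Suppose that the group of $k$ has no nontrivial perfect subgroup; for example, suppose that it is residually solvable. Then $k$ is fibered iff $\D_{k,\gamma}$ is monic for every $\gamma$ with finite nilpotent-by-cyclic image. \end{cor}

\begin{proof} Under this assumption, condition (4) holds iff $\pi'$ is finitely generated. Apply Stallings' theorem \cite{st1}. \end{proof}

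\begin{cor} There is an algorithm that decides whether all twisted Alexander polynomials of a given knot with finite solvable image are monic. \end{cor}

\begin{proof} Run two searches. One lists finite solvable representations and computes their polynomials. The other lists epimorphisms from $\pi$ to groups $F\rtimes\Z$ with $F$ free of finite rank. For each, it finds a finite set of normal generators of the kernel and tries to write them as products of commutators of words in their conjugates. By Theorem \ref{main}, exactly one search succeeds. \end{proof}

\section{Examples and conclusion}

The groups in condition (1) cannot be restricted much further. Let $k_0$ be the trefoil, with group $\pi_0$. Represent a nontrivial element of the free group $\pi_0'$ by a curve $\eta$ that is unknotted in ${\mathbb S}^3$. Form the satellite $k$ by replacing a neighborhood of $\eta$ with the exterior of a nontrivial knot $\ell$, so that a meridian of $\ell$ becomes a longitude of $\eta$. The group of $\ell$ embeds in $\pi'$, so $k$ is not fibered.

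Suppose that $\gamma(\pi')$ is finite and nilpotent. The group of $\ell$ then has cyclic image, so $\gamma$ factors through $\pi_0$. Let $n$ be the order of $\gamma(\eta)$, and let $M_n$ be the $n$-fold cyclic cover of ${\mathbb S}^3$ branched over $\ell$. By the Mayer--Vietoris sequence, $H_1(\pi'\cap\ker\gamma)$ is the direct sum of a finitely generated group and infinitely many copies of $H_1M_n$. By Fox's formula for the order of $H_1M_n$,
$$\D_{k,\gamma}\ \text{is monic}\iff \prod_{\zeta^n=1}\D_\ell(\zeta)=\pm1.$$

\begin{itemize}
\item[(a)] If $\D_\ell=1$, then the nonfibered knot $k$ satisfies the conditions of Theorem \ref{main}. So the perfect kernel cannot be omitted.
\item[(b)] Let $\D_\ell$ be the $30$th cyclotomic polynomial, and let $\eta$ be a free generator of $\pi_0'$. The product is $\pm1$ whenever $n$ is a prime power (cf.\ \cite{li}), and it is $0$ for $n=30$. So condition (1) fails, although $\D_{k,\gamma}$ is monic whenever $\gamma(\pi')$ is a $p$-group, for any prime $p$.
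\item[(c)] Let $\ell$ be a trefoil, and let $\eta$ lie in the $(j+1)$st term of the lower central series of $\pi_0'$. If $\gamma(\pi')$ has class at most $j$, then $n=1$ and the polynomial is monic. However, $\eta$ survives in the quotient of $\pi_0'$ by some characteristic subgroup of $2$-power index, and then the product is $\pm3$. So no bound on the class works for all knots.
\end{itemize}

Our results concern monicity, and they leave open the corresponding question about vanishing. For arbitrary finite groups, the existence of a nonmonic twisted polynomial implies the existence of a vanishing one \cite{fv2}, and hence of an uncountable representation shift \cite{sw}. If $k$ fails the conditions of Theorem \ref{main}, then $|\Phi_\S|\ne|\S|^r$ for some finite solvable $\S$. We do not know whether such a $\S$ can always be chosen with $\Phi_\S$ uncountable.

\end{document}
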